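\documentclass[aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Ob}{\mathfrak A}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Quantum mechanics from the second law at causal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-W. Lee conjectured that quantum mechanics follows from the ignorance of an observer who has a Rindler horizon. We prove a precise form of this conjecture, with arbitrary interactions allowed. Observables are assumed to have a commutative product and a Lie bracket obeying the Leibniz rule. No associativity, Jordan identity, Hilbert space of states or rule for composite systems is assumed. Suppose that a Poincar\'e invariant, clustering state obeys the second law of thermodynamics for a uniformly accelerated observer. Then either nothing fluctuates, or nothing responds, or the theory is quantum. In the last case there is a unique $\hbar>0$ such that observables act as operators on a complex Hilbert space, the bracket is the commutator divided by $i\hbar$, the energy is positive, and the horizon has the Unruh temperature. The vacua of local quantum field theories with the Bisognano--Wichmann property satisfy the assumptions. Fluctuating classical fields, including classical zero-point radiation, cannot.
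\end{abstract}

\maketitle

\section{Introduction}

Why observables multiply like operators on a complex Hilbert space is a question as old as quantum mechanics. One answer is that the quantum rules express a limit on what an observer can know. A causal horizon imposes such a limit, and horizon thermodynamics has been used to obtain Einstein's equation~\cite{Jacobson} and Newton's law~\cite{Verlinde}. Both arguments take the Unruh temperature~\cite{Unruh}, and hence quantum theory, as an input.

Lee proposed to remove this input~\cite{Lee1,Lee2}. In his picture a Rindler observer has lost the phase space information behind the horizon and assigns the field a distribution of maximum entropy. The resulting classical partition function is then identified with the quantum path integral. This last step has a gap. It applies a formula for an operator trace to a sum over classical configurations, and it obtains $\hbar$ by comparison with the known quantum answer. A classical Gibbs ensemble obeys equipartition, whereas the vacuum obeys Planck's law.

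Three lines of work bear on this gap. The first derives equilibrium from the second law. Pusz and Woronowicz showed that a clustering quantum state from which no work can be extracted (a passive state) is a thermal or ground state~\cite{PW}. See also~\cite{HKT,DeC}, and~\cite{AGGL,GoP} for classical systems. For accelerated observers, passivity yields the Unruh temperature and positivity of energy~\cite{BFS,Kuckert,Strich}, and the link between these two properties goes back to~\cite{BW,Borchers}. All these results start from an algebra that is already known to be quantum, or known to be classical.

The second line stays within classical physics. Boyer obtains the Planck spectrum from Lorentz invariant random radiation viewed in a Rindler frame~\cite{Boyer1,Boyer2}. This concerns the two-point function of a free field and does not give an operator product.

The third line reconstructs the quantum algebra from other axioms. Grgin and Petersen~\cite{GP} and Kapustin~\cite{Kapustin} derive associativity from a law for composing systems. Three possibilities remain, one of them classical, and Kapustin selects the quantum one by assuming finite-dimensional systems with suitable spectra. Alfsen and Shultz start from a Jordan operator algebra and postulate the relation between its product and the commutator~\cite{AS}. The recent entropic reconstruction~\cite{Arai} is finite-dimensional and uses locally tomographic composites.

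In this paper we derive the operator product itself from the second law at a Rindler horizon. The classical alternative is excluded by the same argument. To our knowledge, associativity has not previously been obtained from a condition of thermodynamic stability.

\section{Operators from ignorance}

Classical and quantum mechanics share three features. Observables can be added and squared, so they have a commutative product $A\circ B=\frac14[(A+B)^2-(A-B)^2]$. Each observable generates a canonical transformation. A canonical transformation cannot lower the energy of an equilibrium state. We keep these features and add the structure of spacetime.

Consider Minkowski space of dimension $d\geq3$, with $c=k_B=1$, and the Rindler wedge $R=\{x_1>|x_0|\}$. Let $\alpha_s$ be the boost of rapidity $s$ that preserves $R$. Let $T_b$ be the translation by $b(1,1,0,\dots)$, which runs along the future horizon, and $S_y$ the translation by $y$ in the $x_2$ direction. Then $S_y$ commutes with $\alpha_s$, and $\alpha_sT_b\alpha_{-s}=T_{e^sb}$.

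\medskip
$\bullet$ Guiding principles
\begin{enumerate}
\item \emph{Observables.} They form a real vector space $\Ob$ with a commutative bilinear product $\circ$, a unit $1$, and a Lie bracket such that
\begin{equation}
\{A,B\circ C\}=\{A,B\}\circ C+B\circ\{A,C\}.
\end{equation}
The state is a linear functional $\omega$ with $\omega(1)=1$ and $\|A\|^2:=\omega(A\circ A)\geq0$.

\item \emph{Equivalence of observers.} The connected Poincar\'e group acts on $\Ob$ and preserves both operations and $\omega$. The Rindler observer has access to a subalgebra $\Ob_R\ni1$, which is mapped into itself by $\alpha_s$, by $S_y$, and by $T_b$ for $b\geq0$. Any two observables are carried into $\Ob_R$ by some common translation. As a regularity condition, $\Ob$ has a Hausdorff locally convex topology in which the orbits are smooth and in which $\omega$, the symmetries and both operations are sequentially continuous.

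\item \emph{Distant regions are independent.} For all $A,B$ we have $\{A,S_yB\}=0$ when $|y|$ is large. If $A_\lambda$ denotes either $S_\lambda A$ or $T_\lambda A$, then $\|A_\lambda\circ B\|$ and $\|\{A_\lambda,B\}\|$ are bounded in $\lambda$, and for all $C$
\begin{equation}\label{cluster}
\omega((A_\lambda\circ B)\circ C)\to\omega(A)\,\omega(B\circ C),\qquad
\omega(\{A_\lambda,B\}\circ C)\to0\qquad(\lambda\to\pm\infty).
\end{equation}

\item \emph{Second law.} Let $\delta A=\frac{d}{ds}\alpha_sA|_{s=0}$. Then
\begin{equation}\label{second}
Q(A):=\omega(\{A,\delta A\})\geq0\qquad\text{for all }A\in\Ob_R .
\end{equation}
\end{enumerate}

Two of these principles need comment. Principle 1 is much weaker than quantum mechanics. For example, take the Hermitian $n\times n$ matrices with $n\geq3$, the bracket $-i[A,B]$ and the normalized trace. For traceless $A,B$ put $A\circ B=\frac\lambda2(AB+BA)+\frac{1-\lambda}{n}\operatorname{tr}(AB)1$. Principle 1 holds for every real $\lambda$, but for $\lambda\neq0,\pm1$ even the fourth power of an observable depends on the placing of parentheses. Algebras of this kind are studied under the name flexible Lie-admissible~\cite{BO}.

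Principle 4 is what we retain of the maximum entropy principle. Suppose that $\delta A=\{A,H_R\}$ for a Rindler Hamiltonian $H_R$. The canonical transformation generated by $\epsilon A$ changes the mean of $H_R$ by $\frac12\epsilon^2Q(A)$ to second order. So \eqref{second} holds if $\omega$ maximizes $S-\beta\langle H_R\rangle$ for some $\beta>0$ and \emph{any} entropy $S$ that is invariant under canonical transformations. This is only motivation. The proofs use \eqref{second} and need neither $H_R$ nor $S$.

Write $\Delta A=\|A-\omega(A)1\|$ for the uncertainty of $A$. We call the state \emph{degenerate} if $\Delta A=0$ for all $A$, so that no information is missing, or if $\omega(\{A,B\})=0$ for all $A,B$, so that no mean value responds linearly to any perturbation.

\begin{theorem}\label{main}
Assume Principles 1--4, and let $\omega$ be nondegenerate. Then there is a constant $\hbar>0$ with the following properties.
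\begin{enumerate}
\item[(i)] There are a complex inner product space $\mathcal D$, a unit vector $\Omega\in\mathcal D$, and a linear map $A\mapsto\hat A$ from $\Ob$ to the symmetric operators $\mathcal D\to\mathcal D$, such that $\hat1=1$, the vectors $\hat A\Omega$ span $\mathcal D$, and
\begin{equation}\label{rep}
\widehat{A\circ B}=\tfrac12(\hat A\hat B+\hat B\hat A),\qquad
\widehat{\{A,B\}}=\frac{1}{i\hbar}[\hat A,\hat B],\qquad
\omega(A)=(\Omega,\hat A\Omega).
\end{equation}
No other positive value of $\hbar$ admits such a representation. If $\|A\|>0$ for all $A\ne0$, the map is injective, so that $\circ$ is a Jordan product.
\item[(ii)] The Poincar\'e group is implemented unitarily on the completion of $\mathcal D$, and the energy-momentum spectrum lies in the closed forward cone.
\item[(iii)] Every observable fluctuates exactly as much as the uncertainty relation demands:
\begin{equation}\label{unc}
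\Delta A=\frac\hbar2\,\sup\{|\omega(\{A,B\})|:\ B\in\Ob,\ \Delta B\leq1\}.
\end{equation}
\item[(iv)] On $\Ob_R$ the state satisfies the Kubo--Martin--Schwinger (KMS) condition for $\alpha_s$ with imaginary period $2\pi$. An observer of proper acceleration $a$ therefore finds the temperature $T_U=\hbar a/2\pi$.
\end{enumerate}
\end{theorem}

The proof proceeds as follows. Section III describes the fluctuations in the wedge by functions on the horizon. Section IV shows that the ratio of response to fluctuation is one monotone function of frequency, common to all observables. Section V compares observers whose wedges are shifted along the horizon, which determines this function and produces $\hbar$. Section VI proves associativity. Section VII gives the converse for quantum fields and the consequences for classical ones. In Sections III--VI the hypotheses of Theorem~\ref{main} are in force.

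\section{Holography from information loss}

Extend both operations and $\omega$ complex linearly to $\Ob_\C=\Ob+i\Ob$, and denote conjugation by a bar. The covariance $\langle A,B\rangle=\omega(\bar A\circ B)$ is positive semidefinite. Dividing out its null vectors and completing gives a Hilbert space $\cH$, in which we keep writing $A$ for the class of $A$. This is only a space of fluctuations, and it exists in classical statistical mechanics too.

Call $A$ \emph{centered} if $\omega(A)=0$. Let $\cH_0$ be the orthogonal complement of $1$, and $\cH_R\subset\cH_0$ the closed complex span of the centered elements of $\Ob_R$. By nondegeneracy and Principle 2, $\cH_R\neq0$. The maps $\alpha_s$ and $T_b$ act on $\cH$ as strongly continuous unitary groups $e^{isK}$ and $e^{ibP}$, with
\begin{equation}\label{axb}
e^{isK}e^{ibP}e^{-isK}=e^{ie^sbP}.
\end{equation}
We set $\sgn0=0$. Let $K_0$ generate the dilations $\psi(u)\mapsto e^{-s/2}\psi(e^{-s}u)$ of $L^2(\R_+)$.

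\begin{lemma}\label{hor}
(a) $\ker P=\C1$, and $K$ has no eigenvector in $\cH_0$. On every nonzero closed subspace of $\cH_0$ invariant under both groups, the spectrum of $K$ is $\R$.

(b) Put $K_b=b^{-1}e^{-ibP}Ke^{ibP}$. For every bounded continuous function $g$, $g(K_b)\to g(P)$ strongly as $b\to+\infty$.

(c) There is a decomposition $\cH_R=\cH_\infty\oplus(L^2(\R_+)\otimes N)$, where $\cH_\infty$ is invariant under both groups. On the second summand $K=K_0\otimes1+1\otimes L$ for a self-adjoint operator $L$, and the compression of $\sgn P$ is $\tanh(\pi K_0)\otimes1$. In particular the spectrum of $K$ on $\cH_R$ is $\R$.
\end{lemma}

\pf (a) By \eqref{cluster} with $B=1$, $e^{ibP}$ tends weakly to the projection onto $\C1$. Hence $\ker P=\C1$. On $\cH_0$, Eq.~\eqref{axb} gives $|P|^{-i\lambda}K|P|^{i\lambda}=K+\lambda$. So the spectrum of $K$ on an invariant subspace is shift invariant. An eigenvector $\Psi$ would give a continuous family $|P|^{i\lambda}\Psi$ of mutually orthogonal vectors, which is impossible.

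(b) By \eqref{axb}, $e^{isK_b}=e^{ib(e^{s/b}-1)P}e^{isK/b}\to e^{isP}$ strongly for each $s$. This implies the claim~\cite[Theorems VIII.20 and VIII.21]{RS}.

(c) Let $\cH_\infty=\bigcap_{b\geq0}e^{ibP}\cH_R$ and $\mathcal K_+=\cH_R\ominus\cH_\infty$. Both spaces are invariant under $e^{isK}$, and $\cH_\infty$ is invariant under all $e^{ibP}$. The spaces $e^{ibP}\mathcal K_+$ decrease with $b$ and have zero intersection. Let $\mathcal K$ be the closure of their union over $b\in\R$. The translation representation theorem~\cite[Chapter II]{LP} states that in this situation $\mathcal K$ can be identified with $L^2(\R)\otimes N$ for some Hilbert space $N$, so that $\mathcal K_+=L^2(\R_+)\otimes N$ and $e^{ibP}\psi(u)=\psi(u-b)$.

Let $D_s$ be the dilation $\psi(u)\mapsto e^{-s/2}\psi(e^{-s}u)$ on $\mathcal K$. Then $e^{isK}D_{-s}$ commutes with all translations and maps $\mathcal K_+$ onto itself. So it also commutes with the projections onto all half-lines. Translations and these projections act irreducibly on $L^2(\R)$. Therefore $e^{isK}D_{-s}=1\otimes v_s$, and $v_s=e^{isL}$ is a strongly continuous unitary group.

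It remains to compress $\sgn P$, which is Unruh's mode calculation~\cite{Unruh}. The Mellin expansion in the functions $u^{-1/2-i\nu}$ diagonalizes $K_0$, with eigenvalue $\nu$. Their Fourier transforms are
\begin{equation}
\int_0^\infty u^{-1/2-i\nu}e^{ipu}\,du=\Gamma(\tfrac12-i\nu)\,(-ip+0)^{-1/2+i\nu}.
\end{equation}
Since $|\Gamma(\frac12-i\nu)|^2=\pi/\cosh\pi\nu$, Plancherel's theorem for the Mellin transform in $|p|$ shows that the projections onto $\pm P>0$ compress to $e^{\pm\pi K_0}/(2\cosh\pi K_0)$. Their difference is $\tanh\pi K_0$. \eop

We shall find that $\cH_\infty=0$ and $L=0$. Thus the fluctuations in the wedge are exactly the square integrable $N$-valued functions of the affine parameter $u>0$ of the horizon.

\section{Equilibrium from information loss}

For $A\in\Ob_R+i\Ob_R$ put $Q(A)=\omega(\{\bar A,\delta A\})$. Invariance of $\omega$ gives $\omega(\{A_1,\delta A_2\})=\omega(\{A_2,\delta A_1\})$. Hence $Q(A_1+iA_2)=Q(A_1)+Q(A_2)\geq0$ for real $A_1,A_2$. Let $\mu_A$ be the spectral measure of $K$ in the vector $A$.

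\begin{lemma}\label{fdt}
There is an odd nondecreasing function $f:\R\to\R$, not identically zero, such that for all centered $A\in\Ob_R+i\Ob_R$
\begin{equation}\label{fdteq}
i\,\omega(\{\bar A,A\})=\int f(\nu)\,d\mu_A(\nu),\qquad
Q(A)=\int\nu f(\nu)\,d\mu_A(\nu).
\end{equation}
\end{lemma}

The idea is that two distant probes with incompatible ratios of response to fluctuation would form a heat engine. The use of clustering to obtain a second copy of the system is due to~\cite{HKT,PW}, and a monotone function of this kind appears for quantum systems in~\cite{DeC}.

\medskip
\pf Define the correlation and response functions
\begin{equation}
C_A(s)=\omega(\bar A\circ\alpha_sA)=\int e^{i\nu s}d\mu_A(\nu),\qquad
\chi_A(s)=\omega(\{\bar A,\alpha_sA\}).
\end{equation}
Applying $Q\geq0$ to finite sums $\sum_jc_j\alpha_{s_j}A$ shows that the continuous function $\chi_A'$ is positive definite, hence bounded. So $i\chi_A(s)=\int e^{i\nu s}\rho_A(\nu)\,d\nu$ for a tempered distribution $\rho_A$, which is real because $i\chi_A(-s)=\overline{i\chi_A(s)}$. By Bochner's theorem, $\nu\rho_A$ is a positive measure of mass $Q(A)$. If $A$ is real, then $\mu_A$ is even and $\rho_A$ is odd.

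For any observables $A_1,A_2,B_1,B_2$ and large $|y|$, the Leibniz rule and Principle 3 give
\begin{equation}
\{A_1\circ S_yB_1,\,A_2\circ S_yB_2\}
=(\{A_1,A_2\}\circ S_yB_1)\circ S_yB_2+(S_y\{B_1,B_2\}\circ A_1)\circ A_2 .
\end{equation}
By \eqref{cluster} and translation invariance, the expectation of this tends to
\begin{equation}\label{copy}
\omega(\{A_1,A_2\})\,\omega(B_1\circ B_2)+\omega(A_1\circ A_2)\,\omega(\{B_1,B_2\}).
\end{equation}
Now let $B\in\Ob_R$ be real and centered. Apply $Q\geq0$ to the finite sum $\sum_jc_j\,(\alpha_{s_j}A)\circ(S_y\alpha_{s_j'}B)$ and let $y\to\infty$. Since $\delta$ is a derivation commuting with $S_y$, Eq.~\eqref{copy} shows that
\begin{equation}
(\partial_s+\partial_{s'})\,[\chi_A(s)C_B(s')+C_A(s)\chi_B(s')]
\end{equation}
is a continuous positive definite function on $\R^2$. Its Fourier transform $(\nu+\nu')(\rho_A\otimes\mu_B+\mu_A\otimes\rho_B)$ is therefore positive. Reflecting $\nu'$ we obtain
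\begin{equation}\label{engine}
(\nu-\nu')\,(\rho_A\otimes\mu_B-\mu_A\otimes\rho_B)\geq0 .
\end{equation}

Call $(B,\psi)$ a \emph{probe} if $B\in\Ob_R$ is real and centered, $\psi\geq0$ is a smooth function of compact support, and $\mu_B(\psi)>0$. Its ratio is $r=\rho_B(\psi)/\mu_B(\psi)$. By Lemma~\ref{hor}(c), every open interval contains the support of some probe. Test \eqref{engine} against $\phi(\nu)\psi(\nu')/|\nu-\nu'|$, where $\phi\geq0$ is supported on one side of $\operatorname{supp}\psi$. This gives
\begin{equation}\label{sandwich}
\rho_A\geq r\mu_A\ \text{ to the right of }\operatorname{supp}\psi,\qquad
\rho_A\leq r\mu_A\ \text{ to its left}.
\end{equation}
In particular, a probe lying to the left of another has a ratio that is no larger.

Let $f_-(\nu)$ be the supremum of $r$ over probes supported in $(-\infty,\nu)$, and $f_+(\nu)$ the infimum over probes supported in $(\nu,\infty)$. These are finite, and $f_-(\nu)\leq f_+(\nu)\leq f_-(\nu')$ for $\nu<\nu'$. Reflection of $\psi$ gives $f_-(-\nu)=-f_+(\nu)$. So $f=\frac12(f_-+f_+)$ is odd and nondecreasing. By \eqref{sandwich},
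\begin{equation}
f_-(\nu_1)\,\mu_A\leq\rho_A\leq f_+(\nu_2)\,\mu_A\quad\text{on every interval }(\nu_1,\nu_2).
\end{equation}
Thus $\rho_A$ is a measure with a density with respect to $\mu_A$. This density equals $f$ at $\mu_A$-almost every point of continuity of $f$. There are only countably many other points, and $\mu_A$ has no atoms by Lemma~\ref{hor}(a). Hence $\rho_A=f\mu_A$.

The second equation in \eqref{fdteq} follows. It shows that $f$ is $\mu_A$-integrable, and evaluating $i\chi_A$ at $s=0$ gives the first. If $f$ were zero, polarization and Principle 2 would give $\omega(\{A,B\})=0$ for all $A,B$, contrary to nondegeneracy. \eop

So far $f$ could be the classical equipartition law $f(\nu)=\beta\nu$. We now compare different observers.

\section{Planck's constant from information loss}

\begin{lemma}\label{planck}
The limit $f_\infty=\lim_{\nu\to\infty}f(\nu)$ is finite and positive. With $\hbar:=2/f_\infty$,
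\begin{equation}\label{sign}
i\,\omega(\{\bar A,B\})=\frac2\hbar\,\langle A,\sgn(P)B\rangle\qquad\text{for all }A,B\in\Ob_\C .
\end{equation}
\end{lemma}

\pf Let $\partial A=\frac{d}{db}T_bA|_{b=0}$. Differentiating $\alpha_sT_b=T_{e^sb}\alpha_s$ gives $\delta T_b=T_b(\delta+b\partial)$. Choose a centered $A\in\Ob_R$ with $\|A\|>0$. For $b>0$ we have $T_bA\in\Ob_R$ and
\begin{equation}\label{linear}
Q(T_bA)=Q(A)+b\,\omega(\{A,\partial A\}).
\end{equation}
Since $PA\ne0$ in the spectral sense (Lemma~\ref{hor}(a)), there are $\epsilon>0$ and a continuous $g:\R\to[0,1]$, vanishing on $[-\epsilon,\epsilon]$, with $\langle A,g(P)A\rangle>0$. Monotonicity gives $\nu f(\nu)\geq b\epsilon f(b\epsilon)g(\nu/b)$ for all $\nu$. By \eqref{fdteq},
\begin{equation}
Q(T_bA)\geq b\epsilon f(b\epsilon)\,\langle A,g(K_b)A\rangle .
\end{equation}
Divide by $b$ and use \eqref{linear} and Lemma~\ref{hor}(b). We find $\epsilon f_\infty\langle A,g(P)A\rangle\leq\omega(\{A,\partial A\})$, so $f_\infty$ is finite. It is positive because $f\neq0$.

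Now $f(K)$ is bounded, and polarization of \eqref{fdteq} gives
\begin{equation}\label{pol}
i\,\omega(\{\bar A,B\})=\langle A,f(K)B\rangle
\end{equation}
for centered $A,B\in\Ob_R+i\Ob_R$. The left side is unchanged if $A,B$ are replaced by $T_bA,T_bB$. So it equals $\langle A,f(bK_b)B\rangle$ for every $b>0$.

To take the limit, let $h_\epsilon$ equal $\sgn$ outside $(-\epsilon,\epsilon)$ and be linear inside. Let $g_\epsilon:\R\to[0,1]$ be continuous, equal to $1$ on $[-\epsilon,\epsilon]$ and to $0$ outside $[-2\epsilon,2\epsilon]$. Then
\begin{equation}
|f(bx)-f_\infty h_\epsilon(x)|\leq f_\infty-f(b\epsilon)+f_\infty g_\epsilon(x),\qquad |h_\epsilon-\sgn|\leq g_\epsilon .
\end{equation}
Lemma~\ref{hor}(b) gives
\begin{equation}
\limsup_{b\to\infty}\|(f(bK_b)-f_\infty\sgn P)B\|\leq2f_\infty\|g_\epsilon(P)B\| .
\end{equation}
The right side tends to zero with $\epsilon$, since $B\perp\ker P$. This proves \eqref{sign} for centered observables in the wedge. Both sides of \eqref{sign} are unchanged by adding constants and by translations, which commute with $P$. Principle 2 extends it to all observables. \eop

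Thus $\hbar$ is positive because the cost of a disturbance grows only linearly as it is moved along the horizon, while its Rindler frequency also grows linearly. The ratio of response to fluctuation must therefore saturate.

Conjugation anticommutes with $P$. Hence $i\sgn P$ maps the real part of $\cH_0$ isometrically onto itself, and \eqref{sign} gives \eqref{unc}. This proves part (iii) of Theorem~\ref{main}.

\begin{lemma}\label{tanh}
$\cH_\infty=0$, $L=0$, and
\begin{equation}\label{tanheq}
f(\nu)=\frac2\hbar\tanh\pi\nu .
\end{equation}
\end{lemma}

\pf By \eqref{sign} and \eqref{pol}, $f(K)$ on $\cH_R$ is the compression of $f_\infty\sgn P$. On $\cH_\infty$ this means $f(K)=f_\infty\sgn P$. Suppose $\cH_\infty\neq0$. Then $f(K)$ is a nonzero constant on one of its subspaces $P>0$ or $P<0$ that is nonzero. But $K$ has spectrum $\R$ there by Lemma~\ref{hor}(a), while $f\geq0$ on $\R_+$ and $f\leq0$ on $\R_-$. This is a contradiction. So $\cH_\infty=0$, and $N\neq0$.

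Lemma~\ref{hor}(c) now gives $f(K_0\otimes1+1\otimes L)=f_\infty\tanh(\pi K_0)\otimes1$. Fix a nonzero vector in $N$. For almost every $\lambda$ with respect to its spectral measure for $L$, we have $f(\nu+\lambda)=f_\infty\tanh\pi\nu$ for Lebesgue almost every $\nu$. By monotonicity this then holds for every $\nu$, and $f(0)=0$ forces $\lambda=0$. \eop

The reciprocal of \eqref{tanheq} is Planck's law with its zero-point term,
\begin{equation}
\frac1{f(\nu)}=\hbar\left(\frac12+\frac1{e^{2\pi\nu}-1}\right).
\end{equation}
It holds for every observable in the wedge, and no operator product has yet been used.

\section{Quantum mechanics from information loss}

Define a product on $\Ob_\C$ by
\begin{equation}
A*B=A\circ B+\frac{i\hbar}2\{A,B\}.
\end{equation}
It satisfies $\overline{A*B}=\bar B*\bar A$. By \eqref{sign},
\begin{equation}\label{W}
\omega(\bar A*B)=\langle A,(1+\sgn P)B\rangle .
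\end{equation}
Let $J(A,B,C)=(A*B)*C-A*(B*C)$. The terms linear in $\hbar$ cancel by the Leibniz rule, and the Jacobi identity gives
\begin{equation}\label{J}
J(A,B,C)=(A\circ B)\circ C-A\circ(B\circ C)-\frac{\hbar^2}4\{\{A,C\},B\}.
\end{equation}
From commutativity and the Jacobi identity we read off
\begin{equation}\label{sym}
J(A,B,C)=-J(C,B,A),\qquad J(A,B,C)+J(B,C,A)+J(C,A,B)=0 .
\end{equation}

\begin{lemma}\label{assoc}
$\|J(A,B,C)\|=0$ for all $A,B,C\in\Ob_\C$.
\end{lemma}

\pf We first show that $\varphi=\omega\circ J$ vanishes. Put
\begin{equation}
F(b_1,b_2,b_3)=\varphi(T_{b_1}A,T_{b_2}B,T_{b_3}C).
\end{equation}
This function is continuous, and it is bounded by \eqref{W} and Principle 3. Write it as a superposition of waves $e^{i(p_1b_1+p_2b_2+p_3b_3)}$ with a tempered distribution $\tilde F$ as weight. By translation invariance, $\tilde F$ is supported in the plane $p_1+p_2+p_3=0$.

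\emph{Support of $\tilde F$.} By \eqref{W}, the term $\omega((T_{b_1}A*T_{b_2}B)*T_{b_3}C)$ contains only frequencies $p_3\geq0$. The term $\omega(T_{b_1}A*(T_{b_2}B*T_{b_3}C))$ contains only frequencies $p_1\leq0$. So $\tilde F=0$ on the region $p_1>0>p_3$. This is true for every triple of observables. By the first identity in \eqref{sym}, $\tilde F$ therefore vanishes wherever the two outer arguments have frequencies of opposite sign.

Consider next a point of the plane with $p_1p_3>0$. There $p_2$ has the opposite sign. The second identity in \eqref{sym} expresses $\varphi(A,B,C)$ through $\varphi(B,C,A)$ and $\varphi(C,A,B)$. In each of these the outer arguments have frequencies of opposite sign, so $\tilde F$ again vanishes near the point. Hence
\begin{equation}\label{supp}
\operatorname{supp}\tilde F\subset\{p_1p_2p_3=0\}.
\end{equation}

\emph{Decay of $F$.} Replace $A$ by $T_bA$ in \eqref{J} and let $b\to\pm\infty$. By \eqref{cluster}, the expectations of the first two terms both tend to $\omega(A)\omega(B\circ C)$. By Principle 3, $\{T_bA,C\}\to0$ weakly in $\cH$, so the expectation of the third term tends to zero by \eqref{sign}. Thus $F\to0$ as $b_1\to\pm\infty$ with $b_2,b_3$ fixed. By \eqref{sym} the same holds for $b_3$, and then for $b_2$.

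\emph{Vanishing of $F$.} Take a Schwartz function $h$ whose Fourier transform equals $1$ near zero. Let $m_j^\ell$ denote convolution with $\ell^{-1}h(b_j/\ell)$ in the variable $b_j$. By \eqref{supp},
\begin{equation}
(1-m_1^{\ell_1})(1-m_2^{\ell_2})(1-m_3^{\ell_3})F=0 .
\end{equation}
The decay of $F$ gives $m_j^\ell F\to0$ pointwise and boundedly as $\ell\to\infty$. Letting $\ell_1,\ell_2,\ell_3\to\infty$ in turn, dominated convergence yields $F=0$. So $\varphi=0$.

Finally, for any $D$ the map $\{D,\cdot\}$ is a derivation of both operations. Therefore
\begin{equation}
\omega(\{D,J(A,B,C)\})=\varphi(\{D,A\},B,C)+\varphi(A,\{D,B\},C)+\varphi(A,B,\{D,C\})=0 .
\end{equation}
By \eqref{sign}, $\sgn(P)J(A,B,C)=0$ in $\cH$. So $J(A,B,C)$ is a multiple of $1$ in $\cH$. The multiple is $\varphi(A,B,C)=0$. \eop

\begin{lemma}\label{double}
Let $\mathfrak B\subset\Ob$ be a subspace that contains $1$, is closed under both operations and all $T_b$, and contains an observable with $\Delta A>0$. Then $\omega(\{\{X,Z\},Y\})\neq0$ for some $X,Y,Z\in\mathfrak B$.
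\end{lemma}

\pf The closed complex span of $\mathfrak B$ in $\cH$ is invariant under $\sgn P$. By \eqref{sign}, any $X\in\mathfrak B$ with $\omega(\{X,Y\})=0$ for all $Y\in\mathfrak B$ equals $\omega(X)1$ in $\cH$. So there are a centered $A\in\mathfrak B$ with $\|A\|>0$ and a $C\in\mathfrak B$ with $\omega(\{A,C\})\neq0$.

Suppose that all double brackets in $\mathfrak B$ have zero expectation. Then every bracket in $\mathfrak B$ is a multiple of $1$ in $\cH$. Moreover $\omega((X\circ Y)\circ Z)=\omega(X\circ(Y\circ Z))$ on $\mathfrak B$, by \eqref{J} and Lemma~\ref{assoc}. This gives the contradiction
\begin{equation}
0=\omega(\{A\circ A,C\}\circ A)=2\omega((\{A,C\}\circ A)\circ A)=2\omega(\{A,C\}\circ(A\circ A))=2\omega(\{A,C\})\|A\|^2 .
\end{equation}
\eop

\noindent\emph{Proof of Theorem~\ref{main}.} Part (iii) was proved in Section V.

(i) Put $(A,B)=\omega(\bar A*B)$. By \eqref{W}, this is a Hermitian form with $0\leq(A,A)\leq2\|A\|^2$. Let $\mathcal D$ be the quotient of $\Ob_\C$ by its null space, with classes $[A]$, and let $\Omega=[1]$. Since $\varphi=0$,
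\begin{equation}
(A,X*B)=(\bar X*A,B).
\end{equation}
By this identity and the Cauchy--Schwarz inequality, the null space is stable under left multiplication. So $\hat X[B]=[X*B]$ is well defined, and it is symmetric for real $X$. Lemma~\ref{assoc} gives $\hat X\hat Y=\widehat{X*Y}$, which is \eqref{rep}. For real $A$ we have $(\hat A\Omega,\hat A\Omega)=\|A\|^2$, which gives the statement on injectivity.

In any representation \eqref{rep} with a constant $\hbar'$, the expression \eqref{J} with $\hbar'$ in place of $\hbar$ has zero expectation. Lemma~\ref{double} with $\mathfrak B=\Ob$ then gives $\hbar'=\hbar$.

(ii) A Poincar\'e transformation $g$ acts by $[A]\mapsto[gA]$. This is unitary and strongly continuous. By \eqref{W}, the function $b\mapsto(A,T_bA)$ has only nonnegative frequencies. So the generator of this null translation is nonnegative. By Lorentz covariance the same holds for every future null direction, which is the spectrum condition.

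(iv) For $A,B\in\Ob_R$, Eqs.~\eqref{pol} and \eqref{tanheq} give
\begin{equation}
\omega(A*\alpha_sB)=\langle A,(1+\tanh\pi K)e^{isK}B\rangle,\qquad
\omega(\alpha_sB*A)=\langle A,(1-\tanh\pi K)e^{isK}B\rangle .
\end{equation}
We have $(1+\tanh\pi\nu)e^{-2\pi\nu}=1-\tanh\pi\nu$. So the first function extends to a bounded continuous function on the strip $0\leq\operatorname{Im}s\leq2\pi$, analytic inside, whose value at $s+2\pi i$ is the second function. This is the KMS condition. Proper time is $s/a$, so $\hbar/T_U=2\pi/a$. \eop

\section{Quantum and classical fields}

We first check that the principles admit the theories they are meant to explain. Consider a Poincar\'e covariant net of local von Neumann algebras in $d\geq3$, whose vacuum $\Omega$ is the only translation invariant vector up to a factor. The net has the Bisognano--Wichmann property~\cite{BW} if $\Omega$ is cyclic and separating for the algebra of $R$ and is a KMS state there for the boosts, with period $2\pi$.

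\begin{proposition}
For such a net, the self-adjoint local operators with norm-smooth Poincar\'e orbits satisfy Principles 1--4. Here $A\circ B=\frac12(AB+BA)$, $\{A,B\}=[A,B]/i\hbar$, and $\Ob_R$ consists of those operators localized in $R$.
\end{proposition}

\pf Principles 1 and 2 hold with the norm topology. The first statement of Principle 3 is locality, and the bounds are immediate. Equation \eqref{cluster} follows once we know that $A_\lambda\to\omega(A)1$ weakly. We recall the standard argument (compare~\cite{Driessler}).

Let $v\neq0$ be the direction of translation, $U$ the Poincar\'e representation, and $E$ the spectral measure of the momentum. Let $Z\subset\R$ be a Lebesgue null set and $Z'=\{p\neq0:v\cdot p\in Z\}$. For $p\neq0$, the function $\Lambda\mapsto v\cdot\Lambda p$ on the Lorentz group is analytic and not constant, so it avoids $Z$ for almost every $\Lambda$. By Fubini's theorem, $E(Z')U(\Lambda)\Psi=0$ for almost every $\Lambda$, for any vector $\Psi$. By continuity, $E(Z')=0$. The Riemann--Lebesgue lemma then gives $A_\lambda\Omega\to\omega(A)\Omega$ weakly. For each sign of $\lambda$, the operators $A_\lambda$ remain in the algebra of one fixed wedge, for which $\Omega$ is separating. So their only weak limit point is $\omega(A)1$.

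For Principle 4, let $m$ be the spectral measure of the boost generator in $A\Omega$. The KMS condition gives $dm(-\nu)=e^{-2\pi\nu}dm(\nu)$. Hence $Q(A)=\frac2\hbar\int_0^\infty\nu(1-e^{-2\pi\nu})\,dm(\nu)\geq0$. \eop

Classical theories behave differently. Lemmas~\ref{assoc} and~\ref{double} give the following at once.

\begin{corollary}\label{noclass}
Assume Principles 1--4. If $\circ$ is associative, then $\omega$ is degenerate. If $\omega$ is nondegenerate, then every translation invariant unital subalgebra (for both operations) on which $\circ$ is associative consists of observables with $\Delta A=0$.
\end{corollary}

Thus a fluctuating classical field cannot coexist with quantum fields in such a vacuum. Three examples show the role of the hypotheses.

The classical Gibbs ensemble used in~\cite{Lee1,Lee2} obeys the equipartition identity $\omega(\{A,B\})=\beta\,\omega(\delta A\circ B)$. It therefore satisfies the second law, with $f(\nu)=\beta\nu$. Lemma~\ref{planck} forbids an unbounded $f$. So this ensemble cannot be the restriction to $R$ of a state obeying Principles 1--3.

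Conversely, take the polynomial observables of a classical massive Klein--Gordon field, and the Gaussian state whose covariance is the symmetrized vacuum two-point function. This is classical zero-point radiation, and its linear observables obey the Planck law \eqref{tanheq}, as in Boyer's calculation~\cite{Boyer1}. Wick's theorem and the Riemann--Lebesgue lemma show that it satisfies Principles 1--3, and it is nondegenerate. By Corollary~\ref{noclass} it violates the second law: some polynomial observable in $R$ has $Q(A)<0$.

Finally, both degenerate cases occur. The same classical field at rest, $\phi=0$, satisfies all four principles and has no fluctuations. The Gaussian state above satisfies them if the bracket is replaced by zero. The first of these shows that missing information is an essential hypothesis of Theorem~\ref{main}.

\section{Discussion}

Lee's proposal was that the ignorance of a Rindler observer is the origin of quantum mechanics. Theorem~\ref{main} establishes this in the following sense. If any observable is uncertain, if the state responds to perturbations, and if all observers share a clustering state that obeys the second law, then the observables act as quantum operators with one common $\hbar$. By \eqref{unc}, all of the uncertainty is then quantum uncertainty. The mechanism differs from the one first proposed. A classical ensemble does not reproduce the quantum vacuum. Rather, no fluctuating classical Hamiltonian ensemble can be in equilibrium for all Rindler observers at once.

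The theorem has limits. It assumes flat spacetime with $d\geq3$, clustering, and a bracket obeying the Leibniz and Jacobi identities. The Jacobi identity is used only in Section VI, and we do not know whether it can be dropped. The operators $\hat A$ are symmetric on a common invariant domain, and their essential self-adjointness would need a growth condition on the moments. The numerical value of $\hbar$ is the scale of the given fluctuations and is not predicted.

For gravity, the temperature in the relation $dE=T_U\,dS$ of~\cite{Jacobson,Verlinde,Lee1} is now a consequence of Principles 1--4. The proportionality of entropy to area remains a separate assumption in those arguments. We make no claim about it, or about the dark energy proposal of~\cite{Lee1}.

\end{document}
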